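\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{Huber Factor Analysis without Compactness or Strong Factors:\\ Minimax Risk at Every Rank and Inference at the Consistency Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Li, Liu and Zhou (2023) showed that minimizing the element-wise Huber loss over a compact set estimates a fixed number of strong factors at the rate $1/\min(N,T)$. We study the minimizer with no constraint except its rank $k$. If the errors are independent with tail index $\alpha>1$, its total risk in Huber loss is at most of order $k(N+T)+k^{1-1/\alpha}(NT)^{1/\alpha}$. This holds for all $N,T,k$ and every common component of rank at most $k$, and it is the minimax rate. For a fixed number of factors, the weakest having variance $\sigma_r$, the estimator is consistent if $NT\sigma_r\gg N+T+(NT)^{1/\alpha}$, and under Student errors only then. Throughout this region we obtain separate sharp rates and linear expansions for the loadings and the scores. In particular, when $N\asymp T$ and the variance is finite, asymptotic normality holds as soon as $N\sigma_r\to\infty$. None of the bounds or conditions contains a logarithm. The main tool is a new entropy bound for low-rank matrices with unbounded entries.
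\end{abstract}

\section{Introduction}

Large panels in economics and finance are often summarized by a few latent factors. The standard estimator is principal component analysis (PCA), whose theory for strong factors is due to Bai and Ng (2002) and Bai (2003). Two features of the data complicate its use: the errors have heavy tails, and some factors are weak. Weak factors have been studied for PCA by Bai and Ng (2023), Choi and Yuan (2024) and Fan, Yan and Zheng (2024), under light tails or high moments.

For heavy tails, He, Li, Liu and Zhou (2023) proposed to minimize the element-wise Huber loss. Their main theorem bounds the mean squared errors of the loadings and scores by $O_p(1/\min\{N,T\})$, for independent symmetric errors with bounded variances. They also prove asymptotic normality when $N\asymp T$. The number of factors is fixed, all factors are strong, and the minimization is over a compact set that contains the truth. The iterative algorithm that they recommend does not impose this last constraint.

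The same restrictions appear in the quantile factor model of Chen, Dolado and Gonzalo (2021), and in its extension to dependent errors by Liu (2026). Chen and Feng (2025) allow a factor to be weak at most quantile levels if it is strong at one. Barigozzi, Cho and Maeng (2026) truncate the data and require more than two moments. Cen, Yan and Cho (2026) treat weak factors without moments in an elliptical model; their condition for consistency is $T\sigma_r^2\to\infty$, where $\sigma_r$ is the variance of the weakest factor. In matrix estimation, Elsener and van de Geer (2018) analyze the Huber loss under a sup-norm constraint, and Shen, Li, Cai and Xia (2022) analyze a subgradient method under $1+\varepsilon$ moments. Closest to our weak factor results, Wang and Fan (2022) obtain the optimal rate for a gradient method under two moments, allowing missing data and asymmetry. They assume an incoherent signal of bounded rank and condition number, with a signal-to-noise ratio of at least $\log N$. Song, Woodruff and Zhong (2019) allow an arbitrary low-rank signal, but their guarantee is of the order of the total $\ell_1$ mass of the noise.

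This leaves open what the Huber estimator achieves by itself, with no restriction on the signal or on the search. We answer this in three parts. First, we prove an oracle inequality for every mean matrix, every rank and every tail index $\alpha>1$, together with a matching minimax lower bound. It contains the main theorem of He et al.\ (2023). Secondly, we find the exact factor strength needed for consistency. Thirdly, we derive sharp rates and linear expansions of the loadings and scores at all such strengths and all ratios $N/T$. The results also explain the role of the variance: $\alpha=2$ is the smallest tail index at which heavy tails cost nothing.

Without compactness the estimator may spend its rank on outliers, and the main difficulty is to bound this effect. We do so by counting the positions that the large entries of a low-rank matrix can occupy (Lemma~\ref{lem:entropy}). The count adapts the polynomial dimension argument of R\'onyai, Babai and Ganapathy (2001), and uses a rank inequality of the kind found in Fan and Hoffman (1954) and Alon (2009). A count of level sets for vectors in a fixed subspace appears in Tikhomirov (2026). For inference we use the leave-one-out idea, as do Wang and Fan (2022) and Choi and Yuan (2024). We apply it to global minimizers and need no entrywise bound, which is why no logarithm is lost.

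Section 2 defines the estimator, Section 3 states the results, and Section 4 discusses their limits. All proofs are in the Appendix.

We write $n=\min\{N,T\}$ and $d=N+T$. For a matrix $A$, $\|A\|$ and $\|A\|_F$ are the spectral and Frobenius norms, and $\|A\|_1$ and $\|A\|_{\max}$ are the entrywise $\ell_1$ and $\ell_\infty$ norms. Its rows and columns, viewed as column vectors, are $A_{i\cdot}$ and $A_{\cdot t}$. The projection onto its column space is $P_A$, and $P_A^\perp=I-P_A$. The symbol $\circ$ denotes the entrywise product, and scalar functions act entrywise. The constants $c,C$ and those in $\lesssim$ depend only on $\tau$ and on the constants in the assumptions being used.

\section{Methodology}

We observe the $N\times T$ matrix
\[
Y=M_0+E,\qquad E=(\eps_{it}).
\]
In the factor model, $M_0=L_0F_0^\top$, where the rows of $L_0$ are the loadings $l_{0i}\in\R^r$ and the rows of $F_0$ are the scores $f_{0t}\in\R^r$. We treat $M_0$ as fixed, that is, we condition on the factors.

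Fix $\tau>0$. The Huber loss is $H_\tau(x)=x^2/2$ for $|x|\le\tau$ and $H_\tau(x)=\tau|x|-\tau^2/2$ otherwise. Put $\psi_\tau=H_\tau'$ and $\cH(A)=\sum_{i,t}H_\tau(A_{it})$. The estimator is any measurable choice of
\begin{equation}\label{est}
\wh M_k\in\arg\min\{\cH(Y-M):\ \rank(M)\le k\}.
\end{equation}
A minimizer exists because the loss is coercive and the feasible set is closed. This is the element-wise Huber problem of He et al.\ (2023), before they restrict it to a compact set.

When $k=r$ we write $\wh M=\wh M_r$, with singular value decomposition $\wh U\wh D\wh V^\top$, and set
\[
\wh L=\sqrt N\,\wh U,\qquad \wh F=\wh V\wh D/\sqrt N.
\]
Their rows are $\wh l_i$ and $\wh f_t$. The diagonal matrix $\wh S$ with entries $\sgn\{(\wh F^\top F_0)_{jj}\}$ resolves the sign ambiguity.

\section{Theoretical Properties}

\subsection{Technical Assumptions}

\begin{assumption}\label{a1}
The $\eps_{it}$ are independent. For constants $p_0\in(0,1]$, $\kappa\ge1$ and $\alpha>1$, and all $i,t$,
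\[
\E\psi_\tau(\eps_{it})=0,\qquad \P(|\eps_{it}|\le\tau/2)\ge p_0,\qquad \P(|\eps_{it}|>\tau z)\le\kappa z^{-\alpha}\quad(z>0).
\]
\end{assumption}

\begin{assumption}\label{a2}
$M_0=L_0F_0^\top$ with $r$ fixed, $L_0^\top L_0/N=I_r$ and $F_0^\top F_0/T=\Sigma=\diag(\sigma_1,\dots,\sigma_r)$. With $\bar f_t=\Sigma^{-1/2}f_{0t}$ and a constant $K\ge1$,
\[
0<\sigma_r\le K,\qquad \sigma_j\ge(1+K^{-1})\sigma_{j+1},\qquad \|l_{0i}\|\le K,\qquad \|\bar f_t\|\le K.
\]
\end{assumption}

\begin{assumption}\label{a3}
$\P\big(\big||\eps_{it}|-\tau\big|\le z\big)\le Kz$ for all $i,t$ and $z>0$.
\end{assumption}

Assumption~\ref{a1} holds with $\alpha=2$ for symmetric errors with bounded variances and densities bounded below near zero, which is the setting of He et al.\ (2023). In Assumption~\ref{a2} the $\sigma_j$ may depend on $(N,T)$ and may tend to zero at different speeds. The estimator does not know $K$. Assumption~\ref{a3} holds if the densities are bounded near $\pm\tau$.

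We say that the errors are \emph{of Student type} if they are i.i.d.\ with a fixed symmetric density $\varphi(y)\asymp(1+|y|)^{-1-\alpha}$. The $t_\alpha$ law is an example. For $\alpha>1$ such errors satisfy Assumptions~\ref{a1} and~\ref{a3}.

\subsection{Minimax rate for the common components}

The first theorem assumes nothing about $M_0$. Define
\[
\mathcal R_k=k(N+T)+k^{1-1/\alpha}(NT)^{1/\alpha}.
\]

\begin{theorem}\label{th1}
(i) Under Assumption~\ref{a1}, for all $N,T$, all $1\le k\le n$ and every $M_0\in\R^{N\times T}$,
\[
\E\,\cH(\wh M_k-M_0)\le C\Big\{\min_{\rank(A)\le k}\cH(A-M_0)+\mathcal R_k\Big\},
\]
where $C$ depends only on $\tau,p_0,\kappa,\alpha$. If $\rank(M_0)\le k$, the bound also holds for every estimator $\wt M$ of rank at most $k$ with $\cH(Y-\wt M)\le\cH(Y-M_0)$.

(ii) For errors of Student type there is $c>0$ such that, for all $N,T$ and $1\le k\le n$, every estimator $\wt M$ satisfies
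\[
\sup_{\rank(M_0)\le k}\E\,\cH(\wt M-M_0)\ge c\,\mathcal R_k.
\]
If $\alpha\le1$, the left side is infinite.
\end{theorem}

Thus \eqref{est} is minimax rate optimal whenever the minimax risk is finite, and it does not need to know $\alpha$. The risk is of the order of the number of parameters, $k(N+T)$, for all $N,T,k$ if and only if $\alpha\ge2$.

The last sentence of (i) covers the constrained estimator of He et al.\ (2023). On a compact parameter set $\cH$ is comparable to $\|\cdot\|_F^2$, so $\alpha=2$ gives a squared Frobenius error of order $d$. Lemma~\ref{lem:svd} turns this into their Theorem 3.1.

\subsection{Asymptotic properties of the estimated loadings and scores}

From now on $k=r$ and $N,T\to\infty$. The relevant strength condition is
\begin{equation}\label{S}
\frac{NT\sigma_r}{N+T+(NT)^{1/\alpha}}\to\infty.
\end{equation}
For $\alpha\ge2$ it says only that $n\sigma_r\to\infty$.

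\begin{theorem}\label{th2}
Let Assumptions~\ref{a1} and~\ref{a2} hold.

(i) Under \eqref{S}, $\|\wh M-M_0\|_F^2=O_p(N+T)$, and
\[
\frac1N\|\wh L-L_0\wh S\|_F^2=O_p\Big(\frac1{n\sigma_r}\Big),\qquad \frac1T\|\wh F-F_0\wh S\|_F^2=O_p\Big(\frac1n\Big).
\]

(ii) For errors of Student type, $\|\wh M-M_0\|_F^2/(NT\sigma_r)\to0$ in probability if and only if \eqref{S} holds.
\end{theorem}

The quantity $NT\sigma_r$ is the squared Frobenius norm of the weakest component, so (ii) characterizes when all factors are recovered. Once \eqref{S} holds, the tail index no longer affects the rate.

To state the expansions, let $a_{it}=\P(|\eps_{it}|\le\tau)$ and $\nu_{it}=\E\psi_\tau(\eps_{it})^2$, and put
\[
\Phi_i=\frac1T\sum_ta_{it}\bar f_t\bar f_t^\top,\quad \Sigma_{L,i}=\frac1T\sum_t\nu_{it}\bar f_t\bar f_t^\top,\quad
\Psi_t=\frac1N\sum_ia_{it}l_{0i}l_{0i}^\top,\quad \Sigma_{F,t}=\frac1N\sum_i\nu_{it}l_{0i}l_{0i}^\top.
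\]

\begin{theorem}\label{th3}
Let Assumptions~\ref{a1}--\ref{a3} and \eqref{S} hold.

(i) There is an event $\cE$ with $\P(\cE)\to1$ such that
\begin{align*}
\sqrt T\,\Sigma^{1/2}(\wh S\wh l_i-l_{0i})&=\Phi_i^{-1}\frac1{\sqrt T}\sum_t\psi_\tau(\eps_{it})\bar f_t+\mathrm{rem}_i,
&\max_i\E[\|\mathrm{rem}_i\|^21_\cE]&\lesssim\frac1{T\sigma_r}+\frac T{N^2\sigma_r},\\
\sqrt N(\wh S\wh f_t-f_{0t})&=\Psi_t^{-1}\frac1{\sqrt N}\sum_i\psi_\tau(\eps_{it})l_{0i}+\mathrm{rem}'_t,
&\max_t\E[\|\mathrm{rem}'_t\|^21_\cE]&\lesssim\frac1{N\sigma_r}+\frac N{T^2\sigma_r}.
\end{align*}
Consequently,
\begin{equation}\label{rates}
\frac1N\|\wh L-L_0\wh S\|_F^2=O_p\Big(\frac1{T\sigma_r}+\frac1{N^2\sigma_r^2}\Big),\qquad
\frac1T\|\wh F-F_0\wh S\|_F^2=O_p\Big(\frac1N+\frac1{T^2\sigma_r}\Big).
\end{equation}

(ii) If the eigenvalues of $\Sigma_{L,i}$, respectively $\Sigma_{F,t}$, are bounded away from zero, then
\begin{align*}
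\sqrt T\,\Sigma_{L,i}^{-1/2}\Phi_i\Sigma^{1/2}(\wh S\wh l_i-l_{0i})&\stackrel{d}{\to}\mathcal N(0,I_r)&&\text{if }T=o(N^2\sigma_r),\\
\sqrt N\,\Sigma_{F,t}^{-1/2}\Psi_t(\wh S\wh f_t-f_{0t})&\stackrel{d}{\to}\mathcal N(0,I_r)&&\text{if }N=o(T^2\sigma_r).
\end{align*}

(iii) Let $r=1$, $l_{0i}=1$ and $f_{0t}=\sqrt\sigma$, with $\sigma\le1$, $N\sigma\to\infty$, $T\ge N^2\sigma$ and $N$ even. Let $\eps_{it}=0$ for $i\le N/2$, and let the other errors be $\pm\tau/2$ with equal probabilities. Then, with probability tending to one,
\[
\frac1N\sum_{i\le N/2}(l_{0i}-\wh S\wh l_i)\ge\frac c{N\sigma}.
\]
\end{theorem}

The leading terms in (i) are those of the infeasible Huber regressions on the true factors and on the true loadings. They account for the first terms in \eqref{rates}. Part (iii) and its transpose show that the second terms cannot be removed.

For strong factors the conditions in (ii) are $\sqrt T/N\to0$ and $\sqrt N/T\to0$, those of Bai (2003) for PCA. They replace $N\asymp T$. When $N\asymp T$ they follow from \eqref{S}, so the estimator is asymptotically normal whenever it is consistent.

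\section{Conclusions and Discussions}

The Huber estimator needs no constraint beyond its rank. It attains the minimax risk at every rank and every tail index above one. With a fixed number of factors and finite variance, it recovers any factor for which $\min\{N,T\}\sigma_r$ diverges, however slowly.

The results have limits. They concern a global minimizer, and we prove nothing about an algorithm for finding it. The errors are independent. Theorems~\ref{th2} and~\ref{th3} keep $r$ fixed. Finally, Theorem~\ref{th2}(ii) is a statement about the estimator \eqref{est}: for $\alpha<2$, a method that exploits the bound $K$ may succeed with weaker factors.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Alon, N. (2009). Perturbed identity matrices have high rank: proof and applications. \emph{Combin. Probab. Comput.} 18, 3--15.
\item Bai, J. (2003). Inferential theory for factor models of large dimensions. \emph{Econometrica} 71, 135--171.
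\item Bai, J. and Ng, S. (2002). Determining the number of factors in approximate factor models. \emph{Econometrica} 70, 191--221.
\item Bai, J. and Ng, S. (2023). Approximate factor models with weaker loadings. \emph{J. Econometrics} 235, 1893--1916.
\item Bandeira, A. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.} 44, 2479--2506.
\item Barigozzi, M., Cho, H. and Maeng, H. (2026). Tail-robust factor modelling of vector and tensor time series in high dimensions. \emph{Biometrika} 113, asaf093.
\item Cen, Z., Yan, H. and Cho, H. (2026). Divide-and-conquer is tail- and anomaly-robust: factor model estimation without moment constraints. arXiv:2611.10358.
\item Chen, L., Dolado, J. and Gonzalo, J. (2021). Quantile factor models. \emph{Econometrica} 89, 875--910.
\item Chen, S. and Feng, J. (2025). Universal factor models. arXiv:2501.15761.
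\item Choi, J. and Yuan, M. (2024). High dimensional factor analysis with weak factors. arXiv:2402.05789.
\item Elsener, A. and van de Geer, S. (2018). Robust low-rank matrix estimation. \emph{Ann. Statist.} 46, 3481--3509.
\item Fan, J., Yan, Y. and Zheng, Y. (2024). When can weak latent factors be statistically inferred? arXiv:2407.03616.
\item Fan, K. and Hoffman, A. (1954). Lower bounds for the rank and location of the eigenvalues of a matrix. \emph{Nat. Bur. Standards Appl. Math. Ser.} 39, 117--130.
\item He, Y., Li, L., Liu, D. and Zhou, W.-X. (2023). Huber principal component analysis for large-dimensional factor models. arXiv:2303.02817.
\item Klein, T. and Rio, E. (2005). Concentration around the mean for maxima of empirical processes. \emph{Ann. Probab.} 33, 1060--1077.
\item Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\item Liu, X. (2026). Approximate quantile factor models. arXiv:2610.33461.
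\item R\'onyai, L., Babai, L. and Ganapathy, M. (2001). On the number of zero-patterns of a sequence of polynomials. \emph{J. Amer. Math. Soc.} 14, 717--735.
\item Shen, Y., Li, J., Cai, J.-F. and Xia, D. (2022). Computationally efficient and statistically optimal robust low-rank matrix and tensor estimation. arXiv:2203.00953.
\item Song, Z., Woodruff, D. and Zhong, P. (2019). Average case column subset selection for entrywise $\ell_1$-norm loss. \emph{NeurIPS} 32.
\item Tikhomirov, K. (2026). Level-set entropy and sparse randomized embeddings. arXiv:2607.23017.
\item van der Vaart, A. and Wellner, J. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Wang, B. and Fan, J. (2022). Robust matrix completion with heavy-tailed noise. arXiv:2206.04276.
\end{list}}

\appendix
\section*{APPENDIX}

By rescaling we take $\tau=1$, and write $H=H_1$, $\psi=\psi_1$ and $e=(i,t)$. Besides symmetrization and contraction (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12), we use two standard results.

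\begin{itemize}
\item[(T1)] (Klein and Rio, 2005.) Let $Z=\sup_\theta|\sum_eX_e(\theta)|$, where the $X_e$ are independent centered separable processes bounded by $b$, and $\sum_e\E X_e(\theta)^2\le v$ for all $\theta$. Then $\P\{Z>2\E Z+C(\sqrt{vy}+by)\}\le e^{-y}$ for $y\ge1$.
\item[(T2)] (Bandeira and van Handel, 2016, Corollary 3.12 and Remark 3.13.) Let $Z$ be $N\times T$ with independent centered entries, $|Z_e|\le2$ and $\E Z_e^2\le p$. Then $\P\{\|Z\|>C(\sqrt{pd}+y)\}\le de^{-y^2}$. In particular, $\E\|Z\|\lesssim\sqrt{pd+\log d}$.
\end{itemize}

\section{Proof of Theorem \ref{th1}}

The following facts are elementary:
\begin{equation}\label{facts}
\begin{gathered}
H(x)=\tfrac12\psi(x)^2+|x-\psi(x)|,\qquad H(x+y)\le2H(x)+2H(y),\qquad \log(1+x^2)\le2H(x),\\
\lambda H(x)\le H(\lambda x)\ \ (\lambda\ge1),\qquad H(\|z\|)\le\cH(z)\ \ \text{for a vector }z.
\end{gathered}
\end{equation}
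The last one holds because $x\mapsto H(\sqrt x)$ is concave and vanishes at zero.

Let $\ell_e(z)=H(\eps_e-z)-H(\eps_e)$ and $\ell(\Delta)=\sum_e\ell_e(\Delta_e)$. For $z\ge0$, the derivative of $\E\ell_e$ is $\E\{\psi(\eps_e)-\psi(\eps_e-z)\}\ge p_0\min(z,1/2)$. The case $z\le0$ is symmetric, so
\begin{equation}\label{curv}
\E\ell_e(z)\ge c_0H(z),\qquad c_0=p_0/2.
\end{equation}

\medskip\noindent\textbf{Upper bound.}
Let $A$ be the best approximation in the theorem, $\Delta_0=A-M_0$ and $\wh\Delta=\wh M_k-M_0$. We use only that $\wh\Delta-\Delta_0$ has rank at most $2k$ and that $\ell(\wh\Delta)\le\ell(\Delta_0)$. With $\Delta_0=0$, this also covers the last sentence of (i).

Let $Q$ be the sum of the $qk$ largest $|\eps_e|$, with $q$ from Lemma~\ref{lem:key}. Integrating the tail bound of that lemma gives
\[
c_1\E[\cH(\wh\Delta)1_{\Omega_0}]\le C\{kd+\cH(\Delta_0)\}+\E\,\ell(\Delta_0)_++2\E Q.
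\]
Since $H$ is $1$-Lipschitz and $1$-smooth, $\ell_e(z)\le\ell_e(\psi(z))+|z-\psi(z)|\le H(z)-\psi(\eps_e)\psi(z)$. Hence $\E\,\ell(\Delta_0)_+\le\cH(\Delta_0)+\{2\cH(\Delta_0)\}^{1/2}$. With $z=(NT/k)^{1/\alpha}$,
\[
\E Q\le qkz+\sum_e\E(|\eps_e|-z)_+\lesssim kz+NTz^{1-\alpha}=2k^{1-1/\alpha}(NT)^{1/\alpha}.
\]

Off $\Omega_0$ we use $\cH(\wh\Delta)\le2\cH(E)+2\cH(E-\Delta_0)\le6\|E\|_1+4\cH(\Delta_0)$. With $\beta=(1+\alpha)/2$, H\"older's inequality gives $\E[\|E\|_11_{\Omega_0^c}]\lesssim d^2\,\P(\Omega_0^c)^{1-1/\beta}\lesssim1$. This proves (i).

\medskip\noindent\textbf{Lower bound.}
Say $T\ge N$. Give the first $k$ rows of $M_0$ independent uniform $\pm1$ entries, and set the other rows to zero. Each of these $kT$ entries has Bayes risk at least $\frac12H(1)\int\min\{\varphi(y-1),\varphi(y+1)\}\,dy$. This gives the term $kd$.

For the second term, take $k$ disjoint groups of $m=\lfloor NT/k\rfloor$ positions, and let $z=2m^{1/\alpha}$. Independently in each group, with probability $1/2$, choose one position uniformly and give it a value uniform on $[z,2z]$. All other entries are zero, so the rank is at most $k$.

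Fix a position $e$ in a group, and keep only the two events that its group is empty and that $e$ is chosen. Under both, the observations other than $Y_e$ have the same law and are independent of $Y_e$. The Bayes risk at $e$ is therefore at least
\[
\frac12\int_z^{2z}\inf_a\Big\{\varphi(y)H(a)+\frac1{mz}\int_z^{2z}\varphi(y-\theta)H(a-\theta)\,d\theta\Big\}dy
\gtrsim zH(z/2)\min\Big\{z^{-1-\alpha},\frac1{mz}\Big\}\gtrsim\frac zm.
\]
Here we used the first term when $|a|\ge z/2$ and the second otherwise. Summing over the $km$ positions gives $kz\asymp k^{1-1/\alpha}(NT)^{1/\alpha}$.

If $\alpha\le1$, let one entry be uniform on $[-z,z]$ and the others zero. By symmetry and convexity, its Bayes risk is at least $\frac12\int_{-z/2}^{z/2}H\varphi$, which diverges as $z\to\infty$. \qed

\subsection{Complementary Lemmas}

If a square matrix $G$ has no zero column, then
\begin{equation}\label{rankineq}
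\sum_j\frac{G_{jj}^2}{\|G_{\cdot j}\|^2}\le\rank(G).
\end{equation}
Indeed, $G_{jj}$ is the inner product of $G_{\cdot j}$ with the $j$th column of $P_G$, and $\|P_G\|_F^2=\rank(G)$.

\begin{lemma}\label{lem:entropy}
For $h\ge1$, the set $\{A\in\R^{N\times T}:\rank(A)\le k,\ \cH(A)\le h\}$ can be split into at most $\exp\{Ch\log(2+kd/h)\}$ cells, each of squared Frobenius diameter at most $8h$.
\end{lemma}

\begin{proof}
Let $[A]$ be $A$ rounded entrywise toward zero, and group the matrices by $[A]$. Since $|A_e-[A]_e|\le|\psi(A_e)|$, we have $\|A-[A]\|_F^2\le2h$. This gives the diameter.

The integer matrix $[A]$ has $\ell_1$ norm at most $m=\lfloor2h\rfloor$, because $|x|\le2H(x)$ for $|x|\ge1$. Given its support, there are at most $4^m$ choices for it. It remains to count the supports.

For each support $S$ that occurs, pick a matrix $A^S$ that produces it, and define
\[
p_S(A)=\prod_{e\in S}A_e,\qquad G_{SS'}=p_S(A^{S'}).
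\]
Then $|G_{SS}|\ge1$. By \eqref{facts}, every column of $G$ satisfies
\[
\sum_SG_{SS'}^2\le\prod_e\{1+(A_e^{S'})^2\}\le e^{2h}.
\]
Write $A=XZ^\top$, where $X$ and $Z$ have $k$ columns. Then $p_S$ is a polynomial of degree at most $2m$ in the $kd$ entries of $(X,Z)$, so $\rank(G)\le\binom{kd+2m}{2m}$. By \eqref{rankineq}, there are at most $e^{2h}\binom{kd+2m}{2m}$ supports.
\end{proof}

A \emph{matching} is a set of positions in distinct rows and distinct columns.

\begin{lemma}\label{lem:match}
Let $\rank(A)\le k$ and $m\ge2k$. Delete from a matching the $m$ positions with the largest $|A_e|$. Then the sum of $H(A_e)$ over the remaining positions is at most $2\sqrt{2k/m}\,\cH(A)$.
\end{lemma}

\begin{proof}
Sort the positions by decreasing $|A_e|$ and split them into consecutive groups of $m$. Consider a full group whose smallest modulus is $a>0$, and let $G$ be the $m\times m$ submatrix that has this group on its diagonal. By \eqref{rankineq}, at least $m/2$ columns of $G$ have norm at least $a\sqrt{m/2k}$. By \eqref{facts}, $\cH(G)\ge(m/2)\sqrt{m/2k}\,H(a)$. The next group contributes at most $mH(a)$ to the sum. The submatrices are disjoint, so summing over the groups proves the claim.
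\end{proof}

For a fixed matrix $\Delta_0$, define
\[
\cD=\{\Delta:\rank(\Delta-\Delta_0)\le2k\},\qquad\cD(x)=\{\Delta\in\cD:\cH(\Delta)\le x\},\qquad x_0=kd+\cH(\Delta_0).
\]

\begin{lemma}\label{lem:max}
Let $x\ge x_0$, $1\le w\le x$ and $h_w=(x/w)\log(2+w)$. Let $g_e(z)$ be a function of $(\eps_e,z)$ that is bounded by $b$ and is $\Lambda_e$-Lipschitz in $z$, where $\Lambda_e\le2$ is a function of $\eps_e$ with $\E\Lambda_e^2\le p$. Suppose that $\sum_e\E g_e(\Delta_e)^2\le v$ on $\cD(x)$. Then, with probability at least $1-e^{-x/w}$,
\[
\sup_{\Delta\in\cD(x)}\Big|\sum_e\{g_e(\Delta_e)-\E g_e(\Delta_e)\}\Big|\lesssim\sqrt{kwx(pd+\log d)}+\sqrt{vh_w}+bh_w.
\]
\end{lemma}

\begin{proof}
On $\cD(x)$ we have $\cH((\Delta-\Delta_0)/w)\le4x/w$. By Lemma~\ref{lem:entropy} and $kd\le x$, the set $\cD(x)$ splits into at most $e^{Ch_w}$ cells of squared diameter at most $32wx$. Differences within a cell have rank at most $4k$, so their nuclear norm is $O(\sqrt{kwx})$.

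Fix a point in a cell, and let $\varsigma$ be a matrix of independent random signs. By symmetrization and contraction, the expected supremum over the cell is at most $\sqrt v+C\sqrt{kwx}\,\E\|\varsigma\circ\Lambda\|$. Bound the last factor by (T2). Then apply (T1) with $y=Ch_w+x/w$, and take a union bound over the cells.
\end{proof}

\begin{lemma}\label{lem:key}
Let Assumption~\ref{a1} hold, and let $c_1=c_0/2$ and $\beta=(1+\alpha)/2$. There are constants $q,C_1$ and an event $\Omega_0$ with $\P(\Omega_0^c)\lesssim d^{-2\beta/(\beta-1)}$ such that the following holds. For each $x\ge C_1x_0$, outside a subset of $\Omega_0$ of probability at most $Ce^{-x^c}$, on $\Omega_0$ all $\Delta\in\cD$ satisfy
\begin{equation}\label{key}
\ell(\Delta)\ge c_1\cH(\Delta)-x-2\max_{|S|\le qk}\sum_{e\in S}\min\{|\eps_e|,H(\Delta_e)\}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: decomposition.} Write $\alpha=1+4\gamma$. Let $\lambda_0\ge2$ be a power of two, chosen below, and let $\lambda_1$ be the least power of two that is at least $\max\{\lambda_0,d^{1/(1+3\gamma)}\}$. Let $\Delta^\circ$ be $\Delta$ clipped to $[-\lambda_0,\lambda_0]$. For $z\ge\lambda_0$, the derivatives of $\ell_e(z)$ and $\ell_e(-z)$ are at least $1-2\cdot1\{|\eps_e|>z-1\}$. Integrating over dyadic intervals gives
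\begin{equation}\label{decomp}
\ell(\Delta)\ge\ell(\Delta^\circ)+\sum_e(|\Delta_e|-\lambda_0)_+-2\sum_\lambda\sum_eg_e^\lambda(\Delta_e)-2\sum_{e\in\cB}\min\{|\eps_e|,H(\Delta_e)\}.
\end{equation}
Here $\lambda$ runs over the powers of two in $[\lambda_0,\lambda_1)$, and
\[
g_e^\lambda(z)=1\{|\eps_e|>\lambda/2\}\min\{\lambda,(2|z|-\lambda)_+\},\qquad\cB=\{e:|\eps_e|>\lambda_1/2\}.
\]
By \eqref{curv}, $\E\ell(\Delta^\circ)+\sum_e(|\Delta_e|-\lambda_0)_+\ge c_0\cH(\Delta)$.

\emph{Step 2: the dyadic levels.} Let $\Delta\in\cD(x)$. Since $(2|z|-\lambda)_+\le2H(z)$, we have $\sum_e\E g_e^\lambda(\Delta_e)\lesssim\lambda^{-\alpha}x$. Apply Lemma~\ref{lem:max} with
\[
b=\lambda,\qquad p\asymp\lambda^{-\alpha},\qquad v\asymp\lambda^{1-\alpha}x,\qquad w=\lambda^{1+\gamma}.
\]
Because $\lambda\le d^{1/(1+3\gamma)}$, we have $w\log d\lesssim d\lambda^{-\gamma}$ and $x/w\ge x^{2\gamma/(1+3\gamma)}$. Also $wp\lesssim\lambda^{-3\gamma}$ and $\lambda h_w\lesssim x\lambda^{-\gamma/2}$. Hence
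\[
\sup_{\cD(x)}\sum_eg_e^\lambda(\Delta_e)\le Cx\lambda^{-\gamma/2},
\]
where $C$ does not depend on $\lambda_0$. This holds for all $\lambda$ at once with probability at least $1-Ce^{-x^c}$. Choose $\lambda_0$ so large that the third term of \eqref{decomp} is at most $c_0x/16$ in absolute value.

\emph{Step 3: the bounded part.} Apply Lemma~\ref{lem:max} to $\ell(\Delta^\circ)$, with $b=\lambda_0$, $p=1$ and $v=2\lambda_0x$. The bound is of order
\[
x\Big\{\sqrt{\frac w{C_1}}+\sqrt{\frac{\lambda_0\log(2+w)}w}+\frac{\lambda_0\log(2+w)}w\Big\}.
\]
It is at most $c_0x/16$ if we choose first the constant $w$ and then $C_1\ge\max(w,8)$ large enough.

Now use Steps 2 and 3 at the radii $2^jx$, $j\ge0$. With probability at least $1-Ce^{-x^c}$, all $\Delta\in\cD$ satisfy
\begin{equation}\label{peel}
\ell(\Delta)\ge\tfrac34c_0\cH(\Delta)-\tfrac x8-2\sum_{e\in\cB}\min\{|\eps_e|,H(\Delta_e)\}.
\end{equation}

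\emph{Step 4: the largest errors.} Let $\Omega_0$ be the event that no row or column contains more than $J$ positions of $\cB$. Then $\P(\Omega_0^c)\le d(Cd\lambda_1^{-\alpha})^{J+1}$. Since $\alpha/(1+3\gamma)>1$, a large constant $J$ gives the required probability.

On $\Omega_0$, the set $\cB$ is a union of $J$ disjoint matchings, by K\"onig's edge-colouring theorem. Apply Lemma~\ref{lem:match} to $\Delta-\Delta_0$ on each of them, with $m$ a large constant multiple of $k$. After deleting at most $Jm=qk$ positions, the sum of $H(\Delta_e)$ over the rest of $\cB$ is at most
\[
2\cH(\Delta_0)+4J\sqrt{4k/m}\,\{2\cH(\Delta)+2\cH(\Delta_0)\}\le\tfrac18c_0\cH(\Delta)+3\cH(\Delta_0).
\]
Substituting in \eqref{peel} and using $\cH(\Delta_0)\le x/8$ gives \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Write $M_0=UDV^\top$, where $U=L_0/\sqrt N$, $V=F_0\Sigma^{-1/2}/\sqrt T$, $D=\diag(s_1,\dots,s_r)$ and $s_j^2=NT\sigma_j$. The rows of $U$ and $V$ satisfy $\|u_i\|\le K/\sqrt N$ and $\|v_t\|\le K/\sqrt T$. Their columns are denoted by $u^{(j)}$ and $v^{(j)}$. Put
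\[
s=s_r,\qquad\eta=\sqrt d/s,\qquad\wh\Delta=\wh M-M_0.
\]
Then $s\lesssim\sqrt{NT}$ and $\eta\gtrsim n^{-1/2}$, and $\eta\to0$ under \eqref{S}. We take $N$ and $T$ large throughout.

\medskip\noindent\textbf{Part (i).}
By Lemma~\ref{lem:good}, $\|\wh\Delta\|_F^2\lesssim d$ with probability tending to one. Square the expansions of Lemma~\ref{lem:svd} and sum them over $i$ and over $t$. This gives $T\sigma_r\|\wh L-L_0\wh S\|_F^2\lesssim d$ and $N\|\wh F-F_0\wh S\|_F^2\lesssim d$. The rates follow since $d/(NT)\asymp1/n$.

\medskip\noindent\textbf{Part (ii).}
Sufficiency follows from (i). For necessity, convexity and (T2) give, with probability tending to one,
\begin{equation}\label{gain}
-\ell(\wh\Delta)\le\langle\psi(E),\wh\Delta\rangle\lesssim\sqrt d\,\|\wh\Delta\|_F.
\end{equation}
Say $N\le T$. The matrix $M_0+P_U\psi(E)$ has rank at most $r$, and $\ell(P_U\psi(E))\le-\frac12\|U^\top\psi(E)\|_F^2$. This squared norm is a sum of $T$ independent terms with means bounded below and bounded variances. By \eqref{gain},
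\begin{equation}\label{lowF}
\|\wh\Delta\|_F^2\gtrsim d\quad\text{with probability tending to one.}
\end{equation}
This settles any subsequence along which $s^2\lesssim d$.

If \eqref{S} fails and there is no such subsequence, then $d=o(s^2)$, and $s^2\lesssim(NT)^{1/\alpha}$ along a subsequence. There, $\|E\|_{\max}>3s^2$ with probability bounded away from zero. The matrix $\Delta_1=-su^{(r)}v^{(r)\top}$ has bounded entries, and $\ell(\Delta_1)\le s^2/2+O_p(s)$. Since $M_0+\Delta_1$ has rank $r-1$, we may change one more entry to fit the largest error exactly. This lowers the loss by at least $3s^2-C$. So $\ell(\wh\Delta)\le-s^2$ with probability bounded away from zero, and then \eqref{gain} gives $\|\wh\Delta\|_F\gtrsim s^2/\sqrt d\gg s$. \qed

\subsection{Complementary Lemmas}

In this subsection Assumptions~\ref{a1}, \ref{a2} and \eqref{S} hold. Fix a small constant $\delta\le1/(8K)$. The constants in the deterministic bounds below do not depend on $\delta$, except for $c_\delta$. Let $w_{it}=1\{|\eps_{it}|\le1/2\}$ and $\ell_{\cdot t}(z)=\sum_i\ell_{it}(z_i)$.

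\begin{lemma}\label{lem:coer}
There are $c_\delta>0$ and random variables $R_t'\in\{\delta\}\cup[1,\infty)$ with $\E[R_t'^21\{R_t'>\delta\}]\le Ce^{-cN}$, where $c$ and $C$ may depend on $\delta$, such that
\begin{equation}\label{coer}
\ell_{\cdot t}(Uy)\ge c_\delta\sqrt N\|y\|\quad\text{whenever }\|y\|\ge R_t'\sqrt N.
\end{equation}
If $R_t'=\delta$, then also $\|\sum_i(w_{it}-\E w_{it})u_iu_i^\top\|\le\delta$. The transposed statement holds for the rows, with variables $R_i$.
\end{lemma}

\begin{proof}
On the sphere $\|y\|=\delta\sqrt N$, the entries of $Uy$ are at most one, so $\E\ell_{\cdot t}(Uy)\ge c_0\delta^2N/2$ by \eqref{curv}. The function is $\sqrt N$-Lipschitz in $y$. Hoeffding's inequality on a net of bounded size shows that $\ell_{\cdot t}(Uy)\ge c_0\delta^2N/4$ on the whole sphere, with probability at least $1-Ce^{-cN}$. The bound for $w$ holds with the same probability. If both hold, set $R_t'=\delta$; then \eqref{coer} follows from convexity.

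Otherwise, let $Q$ be the $\lceil N/(4K^2)\rceil$th largest of the $|\eps_{it}|$ in column $t$, and set $R_t'=8K(1+Q)$. We have $\ell_e(z)\ge|z|-2\min(|\eps_e|,|z|)-1/2$. Also $\|Uy\|_{\max}\le K\|y\|/\sqrt N$, and hence $\|Uy\|_1\ge\sqrt N\|y\|/K$. Therefore
\[
\ell_{\cdot t}(Uy)\ge\frac{\sqrt N\|y\|}{2K}-N\Big(2Q+\frac12\Big),
\]
which gives \eqref{coer}. Finally, $\P(Q>z)\le2^N(\kappa z^{-\alpha})^{N/(4K^2)}$ for large $z$, so $\E Q^4\lesssim1$. The Cauchy--Schwarz inequality gives the moment bound.
\end{proof}

Call a row or column \emph{good} if its variable equals $\delta$, and \emph{bad} otherwise. Let $\cE$ be the event on which all of the following hold:
\begin{itemize}
\item inequality \eqref{key}, with $k=r$, $\Delta_0=0$ and $x=C_1rd$;
\item $\|E\|_{\max}\le\omega s^2$, where $\omega\to0$ slowly;
\item $\|\psi(E)\|+\|w-\E w\|\le C\sqrt d$;
\item $T\sum_{i\text{ bad}}R_i^2+N\sum_{t\text{ bad}}R_t'^2\le d/n$.
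\end{itemize}
Then $\P(\cE)\to1$. The second item uses $\|E\|_{\max}=O_p((NT)^{1/\alpha})$ and \eqref{S}. The last uses Markov's inequality and $NTe^{-cn}=o(d/n)$.

\begin{lemma}\label{lem:good}
Let $E'$ be $E$, or $E$ with one row or one column set to zero. Let $M=M_0+\Delta$ be a minimizer in \eqref{est}, with $k=r$, for the data $M_0+E'$. On $\cE$,
\[
\|\Delta\|_F^2\lesssim d,\qquad\|\Delta_{i\cdot}\|\le2R_i\sqrt T,\qquad\|\Delta_{\cdot t}\|\le2R_t'\sqrt N\qquad\text{for all }i,t.
\]
If row $i$ was set to zero, then $\|\Delta_{i\cdot}\|^2\lesssim d/N$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\cH(\Delta)\lesssim d$.} If a row or column of $E$ was set to zero, let $\Delta^-$ be $\Delta$ with that row or column set to zero. Otherwise let $\Delta^-=\Delta$. The excess loss for $E'$ equals $\ell(\Delta^-)+\cH(\Delta-\Delta^-)$, and it is nonpositive. Since $\rank(\Delta^-)\le2r$, \eqref{key} shows that $x=\cH(\Delta)$ satisfies
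\begin{equation}\label{boot}
x\lesssim d+\min\{\|E\|_{\max},\|\Delta\|_{\max}\}.
\end{equation}
In particular $x=o(s^2)$. By \eqref{facts}, $\|\psi(\Delta)\|_F^2\le2x$ and $\|\Delta-\psi(\Delta)\|_1\le x$. Hence
\begin{equation}\label{proj}
\|\Delta V\|_F\lesssim\sqrt x+\frac x{\sqrt T},\qquad\|U^\top\Delta\|_F\lesssim\sqrt x+\frac x{\sqrt N},\qquad\|U^\top\Delta V\|\lesssim\sqrt x+\frac x{\sqrt{NT}}=o(s).
\end{equation}
So $U^\top MV$ is invertible. As $\rank(M)\le r$, its Schur complement vanishes:
\begin{equation}\label{schur}
P_U^\perp\Delta P_V^\perp=P_U^\perp\Delta V(D+U^\top\Delta V)^{-1}U^\top\Delta P_V^\perp.
\end{equation}
If $x\ge d$, it follows that
\[
\|\Delta\|_{\max}\lesssim\frac{\|U^\top\Delta\|_F}{\sqrt N}+\frac{\|\Delta V\|_F}{\sqrt T}+\frac{\|\Delta V\|_F\|U^\top\Delta\|_F}s=o(x).
\]
With \eqref{boot}, this gives $x\lesssim d$.

\emph{Step 2: columns.} Suppose that $\|\Delta V\|_F\lesssim\sqrt d$. The matrix $X_U=MVD^{-1}=U+\Delta VD^{-1}$ is within $O(\eta)$ of $U$ and spans the column space of $M$. Thus
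\[
\Delta_{\cdot t}=b_t+X_Uy_t,\qquad b_t=\Delta Vv_t,\qquad\|b_t\|\lesssim\sqrt{d/T}=o(\sqrt N),
\]
and $y_t$ minimizes the loss of column $t$ over $\R^r$. Comparing $y_t$ with $0$, and using the Lipschitz property, the excess loss of column $t$ at $Uy_t$ is at most $\sqrt N(2\|b_t\|+C\eta\|y_t\|)$.

Inequality \eqref{coer} remains true for $E'$, with $c_\delta/2$. Indeed, setting one error to zero lowers its left side by at most $K\|y\|/\sqrt N$, and a zero column satisfies it with $\delta$ in place of $R_t'$. Hence $\|y_t\|\le R_t'\sqrt N$, which gives the bound on $\|\Delta_{\cdot t}\|$.

In a good or zero column, the entries of $Uy_t$ are at most one. Then $\|y_t\|^2=2\cH(Uy_t)\le4\cH(\Delta_{\cdot t})+2\|\Delta_{\cdot t}-Uy_t\|^2$, and so
\begin{equation}\label{goodcol}
\|\Delta_{\cdot t}\|^2\lesssim\cH(\Delta_{\cdot t})+\|b_t\|^2.
\end{equation}
Sum this over the good columns, and use the last item in $\cE$ for the bad ones. We obtain $\|\Delta\|_F^2\lesssim d$.

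\emph{Step 3.} If $N\le T$, the hypothesis of Step 2 follows from \eqref{proj}. Its conclusion gives $\|U^\top\Delta\|_F\lesssim\sqrt d$, so the transpose of Step 2 applies to the rows. If $N>T$, argue in the opposite order. For a zero row, comparison with $y=0$ gives $\cH(\Delta_{i\cdot})\lesssim d/N$, and the transpose of \eqref{goodcol} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:svd}
Let $\wh M=M_0+\Delta$ be any matrix of rank $r$ with $\|\Delta\|_F\lesssim\sqrt d$, and put $\chi=\|U^\top\Delta V\|+d/s\lesssim\sqrt d$. Then
\begin{align*}
\sqrt T\,\Sigma^{1/2}(\wh S\wh l_i-l_{0i})&=V^\top\Delta_{i\cdot}+O\big(\eta\|V^\top\Delta_{i\cdot}\|+\chi/\sqrt N\big),\\
\sqrt N(\wh S\wh f_t-f_{0t})&=U^\top\Delta_{\cdot t}+O\big(\eta\|U^\top\Delta_{\cdot t}\|+\chi/\sqrt T\big).
\end{align*}
\end{lemma}

\begin{proof}
Change signs so that $\wh S=I$. Let $A=U^\top\wh U$ and $B=V^\top\wh V$; then $B_{jj}\ge0$. Weyl's inequality gives $|\wh s_j-s_j|\lesssim\eta s$. Also $\|P_U^\perp\wh u^{(j)}\|+\|P_V^\perp\wh v^{(j)}\|\lesssim\sqrt d/s_j$. The singular vector equations therefore give
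\[
\wh s_jA_{mj}-s_mB_{mj}=u^{(m)\top}\Delta\wh v^{(j)}=O(\chi),\qquad\wh s_jB_{mj}-s_mA_{mj}=\wh u^{(j)\top}\Delta v^{(m)}=O(\chi).
\]
Add and subtract these equations. For $m\ne j$ we have $|\wh s_j-s_m|\gtrsim s_j$, so $s_j(|A_{mj}|+|B_{mj}|)\lesssim\chi$. It follows that $1-A_{jj}^2$ and $1-B_{jj}^2$ are $O(d/s_j^2)$. For $m=j$, the difference of the equations shows that $A_{jj}-B_{jj}=o(1)$, so both are close to $+1$. The first equation then gives $|\wh s_j-s_j|\lesssim\chi$. Altogether,
\[
\|(A-I)D\|+\|B\wh D-D\|\lesssim\chi,\qquad\|A-I\|+\|B-I\|+\|\wh D^{-1}D-I\|\lesssim\eta.
\]
The left sides in the lemma are the rows of
\[
(\wh U-U)D=P_U^\perp\wh UD+U(A-I)D\qquad\text{and}\qquad\wh V\wh D-VD=P_V^\perp\wh V\wh D+V(B\wh D-D).
\]
The claim now follows from $P_U^\perp\wh U\wh DB^\top=P_U^\perp\Delta V$ and $P_V^\perp\wh V\wh DA^\top=P_V^\perp\Delta^\top U$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

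Write $X=O_2(b)$ if $\E[\|X\|^21_\cE]\lesssim b^2$, uniformly in $i$. Let
\[
\rho=\frac d{s\sqrt N}=\eta\sqrt{\frac dN}\ge\eta,\qquad\text{so that}\qquad\rho^2\asymp\frac1{T\sigma_r}+\frac T{N^2\sigma_r}.
\]
By Assumption~\ref{a3},
\begin{equation}\label{lin}
\psi(\eps_e-z)=\psi(\eps_e)-a_ez+q_e(z)+\zeta_e(z),\qquad|q_e(z)|\lesssim z^2.
\end{equation}
Here $q_e(z)=\E\psi(\eps_e-z)+a_ez$, and $\zeta_e$ is centered, $1$-Lipschitz and zero at $z=0$. Note that $\Phi_i=\sum_ta_{it}v_tv_t^\top$ and $\Psi_t=\sum_ia_{it}u_iu_i^\top$ have eigenvalues at least $p_0$.

On $\cE$, the matrices
\[
\wh X_U=U+\wh\Delta VD^{-1}\qquad\text{and}\qquad\wh X_V=V+\wh\Delta^\top UD^{-1}
\]
span the column and row spaces of $\wh M$. The first-order conditions for \eqref{est} are
\begin{equation}\label{foc}
\wh X_U^\top\psi(E-\wh\Delta)=0,\qquad\psi(E-\wh\Delta)\wh X_V=0.
\end{equation}
Also $\|\psi(E-\wh\Delta)\|\le\|\psi(E)\|+\|\wh\Delta\|_F\lesssim\sqrt d$.

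\medskip\noindent\textbf{Parts (i) and (ii).}
We treat the loadings; the argument for the scores is its transpose. Fix $i$ and write $\eps_i=E_{i\cdot}$. Let $\wt M=M_0+\wt\Delta$ be a minimizer computed after setting $\eps_i$ to zero. It is independent of $\eps_i$. Define $\wt X_V$ in the same way as $\wh X_V$, and let $W=\wh M-\wt M$.

As in Step 2 of Lemma~\ref{lem:good},
\[
\wh\Delta_{i\cdot}=\wh b+\wh X_Vy,\qquad\wh b=\wh\Delta^\top Uu_i,\qquad\|y\|\le R_i\sqrt T.
\]
Put $\wt b=\wt\Delta^\top Uu_i$. Both $\wh b$ and $\wt b$ are $O(\sqrt{d/N})$ on $\cE$. Lemma~\ref{lem:loo} gives
\begin{equation}\label{looerr}
\|\wh b-\wt b\|+\sqrt T\|\wh X_V-\wt X_V\|\lesssim\sqrt T\|W\|_F/s=O_2(\rho).
\end{equation}
In the conditional calculations below, we replace $\cE$ by the larger event $\{\|\wt\Delta\|_F^2\le Cd\}$, which is independent of $\eps_i$.

By \eqref{foc} and \eqref{lin},
\begin{align*}
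V^\top(a_{i\cdot}\circ\wh\Delta_{i\cdot})-V^\top\psi(\eps_i)={}&V^\top q(\wh\Delta_{i\cdot})+V^\top\zeta(\wh\Delta_{i\cdot})+(\wh X_V-V)^\top\psi(\eps_i)\\
&+(\wh X_V-V)^\top\{\psi(\eps_i-\wh\Delta_{i\cdot})-\psi(\eps_i)\}.
\end{align*}
We bound the terms in turn.

(a) We have $V^\top(a_{i\cdot}\circ\wh\Delta_{i\cdot})=\Phi_iy+\{U^\top\wh\Delta\diag(a_{i\cdot})V\}^\top u_i+O(\eta\|y\|)$. The middle term is $O_2(\rho)$ by Lemma~\ref{lem:fun}, since $N^{-1/2}\lesssim\rho$.

(b) We have $\|V^\top q(\wh\Delta_{i\cdot})\|\lesssim\|\wh\Delta_{i\cdot}\|^2/\sqrt T\lesssim\rho+\|y\|^2/\sqrt T$.

(c) Let $\P_i$ denote probability over $\eps_i$ alone, and define
\[
\Gamma=\sup_{z\in\R^r}\Big\|\sum_tv_tv_t^\top\Big(1\{|\eps_{it}-\wt b_t-v_t^\top z|\le1\}-\P_i(|\eps_{it}-\wt b_t-v_t^\top z|\le1)\Big)\Big\|.
\]
These indicators form a VC class of bounded dimension, and the weights are $O(1/T)$. Symmetrization and the entropy bound for VC classes (van der Vaart and Wellner, 1996, Corollary 2.2.8 and Theorem 2.6.7) give $\E\Gamma\lesssim T^{-1/2}$. The bounded differences inequality then gives $\E\Gamma^4\lesssim T^{-2}$ and $\P(\Gamma>\delta)\le Ce^{-cT}$.

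Integrating $\zeta'$ along the segment from $\wt b$ to $\wt b+Vy$, and using the Lipschitz property for the rest,
\[
\|V^\top\zeta(\wh\Delta_{i\cdot})\|\le\|V^\top\zeta(\wt b)\|+\Gamma\|y\|+\|\wh b-\wt b\|+C\eta\|y\|.
\]
The first term has conditional second moment $O(\|\wt b\|^2/T)=O(\eta^2)$. The third is covered by \eqref{looerr}.

(d) By independence, $(\wt X_V-V)^\top\psi(\eps_i)=O_2(\eta)$. By \eqref{looerr}, $(\wh X_V-\wt X_V)^\top\psi(\eps_i)=O_2(\rho)$.

(e) The last term is $O(\eta\|\wh\Delta_{i\cdot}\|)=O(\rho+\eta\|y\|)$.

\smallskip
Let $\xi=V^\top\psi(\eps_i)$, so that $\E\|\xi\|^4\lesssim1$. We have shown that, for some $Z=O_2(\rho)$,
\begin{equation}\label{self}
\|\Phi_iy-\xi\|\le Z+C\big(\eta+\Gamma+\|y\|/\sqrt T\big)\|y\|.
\end{equation}
Suppose that row $i$ is good and $\Gamma\le\delta$. For $\delta$ small, the coefficient of $\|y\|$ in \eqref{self} is at most $p_0/2$, so $\|y\|\lesssim\|\xi\|+Z$. Substituting this back, the right side of \eqref{self} is at most a constant times
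\[
Z+(\eta+\Gamma)\|\xi\|+\|\xi\|^2/\sqrt T=O_2(\rho).
\]
On the complementary event we use $\|y\|\le R_i\sqrt T$ and $\|\xi\|\le\sqrt T$. Its contribution to the second moment is $O(Te^{-cT})=O(\rho^2)$. Hence $y=\Phi_i^{-1}\xi+O_2(\rho)$.

Finally, $V^\top\wh\Delta_{i\cdot}=y+O(\eta\|y\|+\chi/\sqrt N)$, and $\chi/\sqrt N=O_2(\rho)$ by Lemma~\ref{lem:fun}. Lemma~\ref{lem:svd} now gives the expansion in (i). Averaging its square over $i$, or over $t$ for the scores, gives \eqref{rates}. Part (ii) follows from the Lindeberg theorem, since the summands are bounded and the remainders vanish.

\medskip\noindent\textbf{Part (iii).}
The assumptions hold with $\alpha=2$. Take $\wh S=1$, write $u,v,\wh u,\wh v$ for the singular vectors, and let $\theta=T/s$. Then $d\asymp T$, $\sqrt N\le\theta=o(\sqrt T)$ and $\theta/s=1/(N\sigma)$.

By \eqref{rates}, $\|\wh u-u\|=O_p(\theta/s)$, and so $\|P_u^\perp\wh\Delta\|_F=O_p(\theta)$. By Lemma~\ref{lem:fun}, $u^\top\wh\Delta v=O_p(\theta)$. Hence $\|\wh\Delta v\|=o_p(\sqrt T)$. The proof of \eqref{lowF} applies to these errors, so $\wh s^2\{1-(v^\top\wh v)^2\}=\|\wh\Delta P_v^\perp\|_F^2\gtrsim T$. Thus, with probability tending to one,
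\begin{equation}\label{vlow}
s(1-v^\top\wh v)\ge c\theta.
\end{equation}

Write $\psi(E-\wh\Delta)=E-\wh\Delta+Z$. Then $|Z_e|\le|\wh\Delta_e|1\{|\wh\Delta_e|>1/2\}$. In good columns, the entries of $P_u\wh\Delta$ are at most $2\delta\le1/4$, so $|Z_e|\le2|(P_u^\perp\wh\Delta)_e|$ and $|Z_e|\le8(P_u^\perp\wh\Delta)_e^2$. The bad columns of $\wh\Delta$ have total squared norm $O(d/n)$. Hence $\|Z\|_F^2+\|Z\|_1=o_p(T)$.

Let $\bar u$ agree with $u$ on the first $N/2$ coordinates and vanish elsewhere. Since $\|\wh u-u\|+\|\wh v-v\|=O_p(\eta)$,
\[
|\wh u^\top Zv|+|\bar u^\top Z\wh v|\lesssim\|Z\|_1/\sqrt{NT}+O_p(\eta)\|Z\|_F=o_p(\theta).
\]
Also $\wh u^\top Ev=O_p(1)+o_p(\sqrt N)=o_p(\theta)$ and $\bar u^\top E=0$. So \eqref{foc} gives $\wh u^\top\wh\Delta v=o_p(\theta)$ and $\bar u^\top\wh\Delta\wh v=o_p(\theta)$.

The first relation yields $\wh s\ge s\,\wh u^\top u+\wh u^\top\wh\Delta v=s-o_p(\theta)$. The second, with \eqref{vlow}, yields
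\[
\wh s\,\bar u^\top\wh u=\tfrac s2\,v^\top\wh v+o_p(\theta)\le\tfrac s2-\tfrac c2\theta+o_p(\theta).
\]
Therefore $\bar u^\top(u-\wh u)\gtrsim\theta/s$ with probability tending to one, which is the claim. \qed

\subsection{Complementary Lemmas}

Let $\cP$ be the orthogonal projection onto the space $\mathcal T=\{AV^\top+UB^\top\}$. Thus $W-\cP W=P_U^\perp WP_V^\perp$.

\begin{lemma}\label{lem:fun}
If $z\in\R^T$ is deterministic and $\|z\|_{\max}\lesssim T^{-1/2}$, then $U^\top\wh\Delta z=O_2(1+d/s)$.
\end{lemma}

\begin{proof}
Fix $j$, and let $Z=u^{(j)}z^\top\in\mathcal T$. Since $a_e\ge p_0$, there is $G=AV^\top+UB^\top$ with $\cP(a\circ G)=Z$ and $\|A\|_F+\|B\|_F\lesssim1$. Let $A_i$ and $B_t$ be the rows of $A$ and $B$. Row $i$ of the identity $(a\circ G)V=ZV$ reads
\[
\Phi_iA_i=U_{ij}V^\top z-\Big(\sum_ta_{it}v_tB_t^\top\Big)u_i,
\]
so $\|A_i\|\lesssim N^{-1/2}$. In the same way, $U^\top(a\circ G)=U^\top Z$ gives $\|B_t\|\lesssim T^{-1/2}$. Hence $\|G\|_{\max}\lesssim(NT)^{-1/2}$.

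On $\cE$, \eqref{schur} gives $\|\wh\Delta-\cP\wh\Delta\|_F\lesssim d/s$. Therefore
\[
\langle Z,\wh\Delta\rangle=\langle a\circ G,\cP\wh\Delta\rangle=\langle a\circ G,\wh\Delta\rangle+O(d/s).
\]
By \eqref{foc}, $\psi(E-\wh\Delta)$ is orthogonal to $A\wh X_V^\top+\wh X_UB^\top$. This matrix differs from $G$ by a matrix of bounded rank and norm $O(\eta)$. So $\langle\psi(E-\wh\Delta),G\rangle=O(\eta\sqrt d)=O(d/s)$, and \eqref{lin} gives
\[
\langle Z,\wh\Delta\rangle=\langle\psi(E),G\rangle+\langle q(\wh\Delta),G\rangle+\langle\zeta(\wh\Delta),G\rangle+O(d/s).
\]
The first term has bounded variance. The second is $O(d/\sqrt{NT})$. For the third, take the supremum over matrices of rank at most $2r$ and Frobenius norm $O(\sqrt d)$. By symmetrization, contraction and (T2), this supremum has $L^2$ norm $O(d/\sqrt{NT})$. Since $s\lesssim\sqrt{NT}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:loo}
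Let $\wt V$ hold the right singular vectors of $\wt M$. On $\cE$,
\[
\|W\|_F\lesssim\sqrt{d/n}+\|\wt V^\top\psi(\eps_i)\|.
\]
The last term has bounded second moment.
\end{lemma}

\begin{proof}
The final claim holds because $\wt V$ is independent of $\eps_i$. Lemma~\ref{lem:good} applies to both $\wh M$ and $\wt M$. Hence their singular spaces are within $O(\eta)$ of those of $M_0$, and their $r$th singular values are at least $s/2$. We have
\begin{equation}\label{Wdec}
W=P_{\wh U}W+P_{\wh U}^\perp WP_{\wt V},\qquad\|P_{\wt V}P_{\wh V}^\perp\|\le2\|W\|/s.
\end{equation}
In particular, $\|W-\cP W\|_F\lesssim\eta\|W\|_F$. Let $\Omega$ be the set of positions at which $|\eps_e|$, $|\wh\Delta_e|$ and $|\wt\Delta_e|$ are all at most $1/2$. We bound $\sum_\Omega W_e^2$ from both sides.

\emph{Upper bound.} Let $\wh G=\psi(E-\wh\Delta)$. By \eqref{foc} and \eqref{Wdec},
\[
|\langle\wh G,W\rangle|=|\langle\wh G,P_{\wh U}^\perp WP_{\wt V}P_{\wh V}^\perp\rangle|\lesssim\eta\|W\|_F^2.
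\]
The same bound holds for the residual score matrix $\wt G$ of the leave-one-out problem. The matrix $\psi(E-\wt\Delta)-\wt G$ vanishes outside row $i$, where it equals $g=\psi(\eps_i-\wt\Delta_{i\cdot})-\psi(-\wt\Delta_{i\cdot})$. Since $\psi$ is nondecreasing and is the identity on $[-1,1]$,
\[
\sum_\Omega W_e^2\le\langle\psi(E-\wt\Delta)-\wh G,W\rangle\le C\eta\|W\|_F^2+g^\top W_{i\cdot}.
\]
By \eqref{Wdec}, $g^\top W_{i\cdot}\le\|W\|_F(\|\wh U_{i\cdot}\|\|g\|+\|\wt V^\top g\|)$. Here $\|g\|\le2\sqrt T$, and $\|g-\psi(\eps_i)\|\le2\|\wt\Delta_{i\cdot}\|\lesssim\sqrt{d/N}$. As $\wh X_U$ is nearly orthonormal and has the same span as $\wh U$,
\[
\|\wh U_{i\cdot}\|\lesssim N^{-1/2}+\|\wh\Delta_{i\cdot}\|/s\lesssim N^{-1/2}+\big(\sqrt{d/N}+\|W\|_F\big)/s.
\]
Therefore
\begin{equation}\label{up}
\sum_\Omega W_e^2\lesssim\eta\|W\|_F^2+\|W\|_F\big(\sqrt{d/n}+\|\wt V^\top\psi(\eps_i)\|\big).
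\end{equation}

\emph{Lower bound.} Write $\cP W=AV^\top+UB^\top$ with $A=P_U^\perp WV$ and $B=W^\top U$, so that $\|\cP W\|_F^2=\|A\|_F^2+\|B\|_F^2$. Let $Z=1_\Omega-\E w$. The matrices $1_\Omega$ and $w$ differ in $O(d)$ positions, so $\|Z\|\lesssim\sqrt d$. Since $\E w_e\ge p_0$,
\begin{align*}
\sum_\Omega(\cP W)_e^2\ge p_0\|\cP W\|_F^2&+\sum_jA_j^\top\Big(\sum_tZ_{jt}v_tv_t^\top\Big)A_j+\sum_tB_t^\top\Big(\sum_jZ_{jt}u_ju_j^\top\Big)B_t\\
&+2\sum_{j,t}Z_{jt}\langle A_j\otimes u_j,\,v_t\otimes B_t\rangle.
\end{align*}
The last term is $O(\|Z\|\|W\|_F^2/\sqrt{NT})=o(\|W\|_F^2)$.

In a good row $j$, Lemma~\ref{lem:good} shows that $1_\Omega$ and $w$ differ in at most $32\delta^2T$ positions. Hence, for $\delta$ small,
\[
\Big\|\sum_tZ_{jt}v_tv_t^\top\Big\|\le\delta+32K^2\delta^2\le p_0/2.
\]
In a bad row this norm is at most one, and $\|A_j\|\le\|W_{j\cdot}\|+\|u_j\|\|W\|_F\lesssim R_j\sqrt T$. By the last item in $\cE$, the bad rows contribute $O(d/n)$ in total. The columns are treated in the same way. With $\|W-\cP W\|_F\lesssim\eta\|W\|_F$, this gives
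\[
\sum_\Omega W_e^2\ge c\|W\|_F^2-Cd/n.
\]
Combining this with \eqref{up} proves the lemma.
\end{proof}

\end{document}
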